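\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title[Iterated conic metrics and negative scalar curvature]{Conformal deformations of conic and iterated conic metrics to constant negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a singular metric of conic type is conformal to a metric of scalar curvature $-1$, and when that metric is unique. No sign or bound is imposed on the given scalar curvature, and no growth condition on the conformal factor. For isolated conic singularities there is at most one solution. It exists exactly when the Yamabe constant is negative, and it is conic exactly when every link has constant positive scalar curvature. Our main result concerns stratified spaces of any depth. A tangent cone with $d$-dimensional edge carries a spectral invariant $\mu$. If $\mu\notin[-d^2/4,0]$ whenever $d\geq1$, the same existence and uniqueness statement holds. If some $\mu$ lies inside this interval and none is an endpoint, there are uncountably many solutions.
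\end{abstract}

\maketitle

\section{Introduction}

On a closed manifold of dimension $n\geq3$, the negative case of the Yamabe problem has a simple answer. A conformal class contains a metric of scalar curvature $-1$ if and only if its Yamabe constant is negative, and it then contains exactly one; see \cite{lp}. We ask, \emph{on which singular spaces does this statement remain true?}

Jeffres and Rowlett \cite{jr} treat conic metrics whose scalar curvature is negative everywhere, whose link has scalar curvature $(n-1)(n-2)$, and which satisfy a first order trace condition at the tip. They obtain existence, and uniqueness among conic metrics. Akutagawa and Botvinnik \cite{ab} construct Yamabe minimizers on manifolds with cylindrical ends. Akutagawa, Carron and Mazzeo \cite{acm} do so on stratified spaces, under hypotheses which make the Yamabe constant finite and the local Yamabe constant positive. For the positive case see \cite{fm,vi}. These variational results single out one solution and do not say whether there are others. The answer must depend on the singular set: by Loewner--Nirenberg \cite{ln} and Aviles--McOwen \cite{am}, the complement of a $d$-dimensional submanifold of a closed manifold carries a complete solution precisely when $d>(n-2)/2$.

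Throughout, $X$ is connected of dimension $n\geq3$, and
$$a=\frac{n-2}{4(n-1)},\qquad \nu=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad L_g=-\Delta_g+aS(g),$$
where $S(g)$ is the scalar curvature. The Yamabe constant is
$$Y(g)=\inf_{0\neq f\in C_c^\infty(X)}\|f\|_{p+1}^{-2}\int_X fL_gf\ \in[-\infty,\infty).$$
We write $\cM(g)$ for the set of \emph{all} smooth metrics on $X$ which are conformal to $g$ and have scalar curvature $-1$.

A metric $g$ on the interior $X$ of a compact manifold with boundary is \emph{conic} if each end has coordinates $(0,x_0)_x\times Z$ in which
\begin{equation}\label{eq:conic}
g=dx^2+x^2h+e,\qquad |\nabla^je|=O(x^{\alpha-j})\quad\text{for all } j\geq0 .
\end{equation}
Here $\alpha>0$, and the \emph{link} $(Z,h)$ is a closed connected Riemannian manifold. The metrics of \cite{jr} have this form with $\alpha=1$. We allow any $\alpha>0$, rather than requiring smoothness up to $x=0$, because solutions involve non-integer powers of $x$ \cite{acm}. We begin with the obstructions.

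\begin{prop}\label{prop:obs}
Let $g$ be conic. If $\cM(g)$ contains a metric which is conic in some coordinates, then
\begin{enumerate}
\item the scalar curvature of each link of $g$ is a positive constant;
\item $Y(g)<0$.
\end{enumerate}
\end{prop}

There are no other obstructions, and the first affects only the shape of the solution.

\begin{theorem}\label{thm:conic}
Let $g$ be conic. Then $\cM(g)$ is empty if $Y(g)\geq0$, and consists of a single metric $\tilde g$ if $Y(g)<0$. This metric is conic if and only if condition $(1)$ holds.

In general, consider an end with link $(Z,h)$ and put $t=-\log x$. Let $\mu$ be the first eigenvalue of $A=-\Delta_h+aS(h)$, with eigenfunction $\phi>0$, $\|\phi\|_2=1$. There are $c_0,\eps>0$ such that, as $t\to\infty$,
$$\tilde g=\begin{cases}
c_0\,e^{-2\beta t}\phi^{2/\nu}\big(dt^2+h+O(e^{-\eps t})\big)&\text{if }\mu>0,\\[2pt]
n(n-1)\kappa^{-1}t^{-2}\phi^{2/\nu}\big(dt^2+h+o(1)\big)&\text{if }\mu=0,\\[2pt]
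a^{-1}\varphi^{2/\nu}\big(dt^2+h+O(e^{-\eps t})\big)&\text{if }\mu<0.
\end{cases}$$
Here $\beta=\sqrt\mu/\nu$, $\kappa=\int_Z\phi^{p+1}$, and $\varphi$ is the positive solution of $A\varphi+\varphi^p=0$.
\end{theorem}

Our main result concerns \emph{iterated conic spaces}, defined in \S2. Near each singular point such a space is asymptotic to a cone
$$\G=\R^d_y\times(0,\infty)_x\times Z,\qquad g_\G=|dy|^2+dx^2+x^2h,$$
whose link $Z$ may itself be singular. Let $\cT(X)$ be the collection of these tangent cones, together with their own tangent cones, and so on. To each we attach
\begin{equation}\label{eq:mu}
A=-\Delta_h+a\big(S(h)-d(d+1)\big),\qquad
\mu(\G)=\inf_{0\ne f\in C^\infty_c(Z)}\frac{\int_Z fAf}{\int_Zf^2}\geq-\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(X,g)$ be an iterated conic space of any depth. Assume that no $\G\in\cT(X)$ with $d\geq1$ has $\mu(\G)=0$ or $\mu(\G)=-d^2/4$.
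\begin{enumerate}
\item[(a)] If no $\G\in\cT(X)$ has $-d^2/4<\mu(\G)<0$, then $\cM(g)$ is empty when $Y(g)\geq0$, and has exactly one element when $Y(g)<0$.
\item[(b)] If some $\G\in\cT(X)$ has $-d^2/4<\mu(\G)<0$, then $\cM(g)$ is uncountable, whatever the sign of $Y(g)$.
\end{enumerate}
\end{theorem}

The two excluded values are discussed in \S6.3. The next result excludes none. In it, $\rho$ is the weight of Definition \ref{def:ics}, which plays the role of the distance to the singular set. The metric $\rho^{-2}g$ is complete.

\begin{theorem}\label{thm:complete}
Let $(X,g)$ be an iterated conic space with nonempty singular set. Then $\cM(g)$ contains a metric bi-Lipschitz to $\rho^{-2}g$ if and only if $\mu(\G)<0$ for every $\G\in\cT(X)$ with smooth link. There is at most one such metric.
\end{theorem}

Parts of Theorem \ref{thm:conic} have predecessors. The eigenvalue $\mu$ was introduced in \cite{ab}. For exactly cylindrical ends with $\mu\geq0$ and $Y(g)<0$, Theorems A and B of that paper give a minimizer with two-sided conic or cusp bounds. Expansions of minimizers at conic points are in \cite{acm}. Cylindrical ends of pointwise negative scalar curvature are treated in \cite{am2,cm}, and condition (1) appears in \cite{jr} for a restricted class of conformal factors. Theorem \ref{thm:conic} adds unconditional uniqueness and nonexistence, allows arbitrary links on all ends at once, and identifies the leading term in every case.

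To our knowledge, Theorems \ref{thm:main} and \ref{thm:complete} are new already for a single edge with general link. Neither assumes that $Y(g)$ is finite. The closest analogue of Theorem \ref{thm:main} concerns the equation $\Delta u+\lambda\,\mathrm{dist}(\cdot,\pa\Omega)^{-2}u=u^q$ in a smooth Euclidean domain, whose solution set changes character at the Hardy constant $\lambda=1/4$ \cite{dw,mm}. For a point singularity of the potential see \cite{ci}. Theorem \ref{thm:complete} extends \cite{ln,am} to singular background metrics. For singular subsets of a smooth background see Labutin \cite{la} and Finn \cite{fi}; the inductive passage to an equation on the link already occurs in \cite{fi}.

In \S2 we define the spaces and study their tangent cones, and in \S3 we collect facts about the Yamabe equation. Theorems \ref{thm:main} and \ref{thm:complete} are proved in \S4, and Theorem \ref{thm:conic} and the obstructions in \S5. We close with examples and the borderline cases in \S6.

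\section{Geometric preliminaries}

The letters $C$ and $\delta$ denote positive constants which may change from line to line, and $f\asymp f'$ means $C^{-1}f\leq f'\leq Cf$.

\begin{defn}\label{def:ics}
An \emph{iterated conic space} of depth $0$ is a closed connected Riemannian manifold $X=\ov X$, with weight $\rho=1$. We call it \emph{smooth}.

Let $(Z,h)$ be an iterated conic space with compactification $\ov Z$ and weight $\rho_Z$, and let $d\geq0$. The \emph{model cone} with link $Z$ is the manifold $(\G,g_\G)$ above, with weight $\rho_\G=x\rho_Z$. Let $\ov\G$ be the product of $\R^d$ with the topological cone over $\ov Z$. The subsets of $\G$ and $\ov\G$ where $x^2+|y|^2<R^2$ are denoted by $\G_R$ and $\ov\G_R$.

An iterated conic space of depth at most $k$ is a connected Riemannian manifold $(X,g)$, open and dense in a compact metrizable space $\ov X$, with the following data.
\begin{enumerate}
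\item A smooth weight $\rho>0$ on $X$ with $|\nabla^j\rho|=O(\rho^{1-j})$ for all $j$.
\item For each $b$ in the singular set $\Sigma=\ov X\setminus X$, a model cone $\G=\G_b$ whose link $Z_b$ has depth at most $k-1$, and an embedding of some $\ov\G_R$ in $\ov X$ taking the origin to $b$. In this chart we require $\rho\asymp\rho_\G$ and
$$\rho_\G^j\,|\nabla^j(g-g_\G)|\to0\quad\text{at $b$, for all }j\geq0.$$
\end{enumerate}
An \emph{embedding} is a homeomorphism onto an open set $\mathcal N$ which maps $\G_R$ diffeomorphically onto $\mathcal N\cap X$. The set $\Sigma_0$ of points $b$ with $d=0$ is required to be finite.
\end{defn}

This definition is modelled on the iterated edge metrics of \cite{acm}, but asks for no rate of convergence. It includes conic metrics, for which $\Sigma=\Sigma_0$, and edge metrics whose link varies along the edge. By induction on the depth, $X$ has finite volume, its curvature is $O(\rho^{-2})$, and $\rho$ extends continuously by zero to $\Sigma$.

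\subsection{Curvature calculations}
The metric $x^{-2}g_\G$ is the product of $h$ with the hyperbolic metric on $\mathbb H^{d+1}$. Its scalar curvature is $S(h)-d(d+1)$, so its conformal Laplacian is $-\Delta_{\mathbb H}+A$. Since $\Delta_{\mathbb H}x^\gamma=\gamma(\gamma-d)x^\gamma$, conformal covariance gives
\begin{equation}\label{eq:ind}
L_{g_\G}\big(x^{\gamma-\nu}f(z)\big)=x^{\gamma-\nu-2}\big(A+\gamma(d-\gamma)\big)f .
\end{equation}
Inequalities between operators refer to their quadratic forms on $C_c^\infty$. The spectrum of $-\Delta_{\mathbb H}$ begins at $d^2/4$, and so
\begin{equation}\label{eq:pos}
L_{g_\G}\geq0\iff\mu(\G)\geq-d^2/4 .
\end{equation}
We call $g'$ \emph{$\eps$-close} to $g_\G$ if $\rho_\G^j|\nabla^j(g'-g_\G)|\leq\eps$ for $j\leq2$. Since the curvature of $g_\G$ is $O(\rho_\G^{-2})$, for small $\eps$ we then have
\begin{equation}\label{eq:pert}
|(L_{g'}-L_{g_\G})\psi|\leq C\eps\big(\rho_\G^{-2}|\psi|+\rho_\G^{-1}|\nabla\psi|+|\nabla^2\psi|\big).
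\end{equation}

\subsection{Tangent cones}
For a model cone with link $Z$, let $Z^\sharp=\mathbb T^{d+1}\times Z$ be the product with a flat torus, with weight $\rho_Z$ and product charts. This space has dimension $n$ and the depth of $Z$, and its set $\Sigma_0$ is empty. It allows us to induct on the depth while keeping $n$ fixed. Define
$$\cT(X)=\bigcup_{b\in\Sigma}\Big(\{\G_b\}\cup\cT(Z_b^\sharp)\Big),$$
which is empty in depth $0$. If $\G\in\cT(X)$ has link $Z$, then $Z$ has smaller depth than $X$, $\cT(Z^\sharp)\subset\cT(X)$, and every member of $\cT(Z^\sharp)$ has $d\geq1$.

\begin{defn}
A \emph{blow-up} at $b\in\Sigma$ with limit $\G$ is a sequence $(\Phi_i,r_i)$ with $r_i\to0$ such that the following hold for every $R$. For large $i$, $\Phi_i$ embeds $\ov\G_R$ in $\ov X$; the images shrink to $b$; $\Phi_i^*\rho\asymp r_i\rho_\G$ uniformly in $i$; and $g_i=r_i^{-2}\Phi_i^*g$ satisfies
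$$\sup_{\G_R}\rho_\G^j|\nabla^j(g_i-g_\G)|\to0\quad\text{for all }j .$$
\end{defn}

\begin{lemma}\label{lem:blow}
Every member of $\cT(X)$ is the limit of a blow-up. If $q_i\in X$ and $q_i\to b\in\Sigma$, then along a subsequence there is a blow-up at $b$, with limit $\G\in\{\G_b\}\cup\cT(Z_b^\sharp)$, such that $\Phi_i^{-1}(q_i)$ converges to a point of $\G$.
\end{lemma}

\begin{proof}
Call a tensor $e$ negligible at $b$ if $\rho^j|\nabla^je|\to0$ at $b$ for all $j$. Adding such a tensor to the metric does not affect blow-ups at $b$. Thus, if $(y_i,x_i)\to0$, the homotheties
$$D_i(y,x,z)=(y_i+x_iy,\,x_ix,\,z)$$
with $r_i=x_i$ form a blow-up with limit $\G_b$.

Near $(y,x)=(0,1)$, identify $\G_b$ with an open subset of $Z_b^\sharp$. The two metrics differ by $(x^2-1)h$, which is negligible at every singular point $b'=(0,1,z')$. So a blow-up $(\Phi'_i,r'_i)$ of $Z_b^\sharp$ at $b'$ is also one of $\G_b$, and $(D_i\Phi_i',x_ir_i')$ is a blow-up of $X$ at $b$ with the same limit. A translation of the torus moves any singular point of $Z_b^\sharp$ to such a $b'$. The first claim follows by induction on the depth.

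For the second, write $q_i=(y_i,x_i,z_i)=D_i(0,1,z_i)$, and assume $z_i\to z'\in\ov{Z_b}$. If $z'\in Z_b$, take $\Phi_i=D_i$. Otherwise apply the inductive hypothesis to the points $(0,1,z_i)\in Z_b^\sharp$ and compose with $D_i$.
\end{proof}

It follows that $\rho^{-2}g$ is complete and has bounded geometry. Indeed, a sequence of points along which the injectivity radius or a derivative of the curvature degenerated would contradict the second claim.

\section{Analytic preliminaries}

\subsection{The Yamabe equation}
The metric $a^{-1}u^{2/\nu}g$ lies in $\cM(g)$ exactly when $u>0$ solves
\begin{equation}\label{eq:y}
Pu+u^p=0
\end{equation}
with $P=L_g$. For the moment let $P=-\Delta+V$, with $V$ smooth, on any connected Riemannian manifold $M$. Solutions are always taken to be nonnegative, so each is positive or identically zero. A \emph{subsolution} is a continuous $f\geq0$ which is $C^2$ and satisfies $Pf+f^p\leq0$ on $\{f>0\}$.

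We use standard elliptic theory \cite{gt} and two classical facts. The first is the Keller--Osserman estimate \cite{ke,os}: solutions on a coordinate ball are bounded on any smaller ball, in terms only of bounds for the metric and $V$. The second is the comparison principle. If $f$ is a subsolution and $u$ a positive solution on $\Omega\Subset M$, with $\limsup f/u\leq1$ at $\pa\Omega$, then $f\leq u$. This holds because
$$\operatorname{div}\big(u^2\nabla(f/u)\big)\geq uf\,(f^{p-1}-u^{p-1})$$
excludes a maximum of $f/u$ greater than $1$.

\begin{defn}
A solution $u$ of \eqref{eq:y} is \emph{admissible} if $P+u^{p-1}\geq0$.
\end{defn}

An operator with a positive supersolution is nonnegative. Hence every positive solution is admissible, while $0$ is admissible exactly when $P\geq0$. Unlike positivity, admissibility survives locally uniform limits. On a closed manifold there is exactly one admissible solution. If $P\geq0$, integration shows that it is $0$. Otherwise it is found between a small first eigenfunction and a large constant, and it is unique by comparison. In the noncompact case we have the following standard constructions.

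\begin{lemma}\label{lem:ext}
Let $M$ be noncompact, and exhausted by smooth domains $\Omega_j\Subset\Omega_{j+1}$. There are a smallest admissible solution $u_-$ and a largest one $u_+$, and $u_+$ dominates every subsolution. If $P\geq0$, then $u_-=0$. Otherwise $u_-$ is the increasing limit of positive solutions $u_j$ on $\Omega_j$ which vanish on $\pa\Omega_j$. If $u_-\neq u_+$, there are uncountably many positive solutions.
\end{lemma}

\begin{proof}
If $P\not\geq0$, the first Dirichlet eigenvalue of $\Omega_j$ is negative for large $j$. A small first eigenfunction and a large constant then enclose a solution $u_j$. By comparison, the $u_j$ increase and lie below every positive solution on $M$. They converge by the Keller--Osserman estimate.

Next solve on $\Omega_j$ with constant boundary value $k$, and let $k\to\infty$. The resulting solutions decrease in $j$ and dominate every subsolution on $M$. Their limit is $u_+$. It is admissible because $u_+\geq u_-$.

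Finally, suppose $u_-(q)<\lambda<u_+(q)$ at some point $q$. For $0\leq s\leq1$, solve on $\Omega_j$ with boundary values $(1-s)u_-+su_+$. The solution is unique, by comparison if these values are positive, and because $P\geq0$ if they vanish. It therefore depends continuously on $s$, and for some $s$ it equals $\lambda$ at $q$. A subsequential limit as $j\to\infty$ is a solution on $M$ with value $\lambda$ at $q$.
\end{proof}

\subsection{Solutions on cones and their perturbations}
On a model cone with $P=L_{g_\G}$, translations in $y$ and the maps $u\mapsto\lambda^\nu u(\lambda y,\lambda x,z)$ permute the admissible solutions and preserve their order. They therefore fix $u_\pm$, and \eqref{eq:ind} gives
\begin{equation}\label{eq:red}
u_\pm=x^{-\nu}\varphi_\pm(z),\qquad A\varphi_\pm+\varphi_\pm^p=0 .
\end{equation}
If the link is smooth and $\mu\geq0$, integration gives $u_+=0$.

Now let $X$ be an iterated conic space and $P=L_g+c$, with $c\in\R$. If $u$ is a solution, then $U=\rho^\nu u$ solves $(L_{\hat g}+c\rho^2)U+U^p=0$ for the metric $\hat g=\rho^{-2}g$ of bounded geometry. The Keller--Osserman, Harnack and Schauder estimates give
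\begin{equation}\label{eq:ko}
U\leq C,\qquad|\nabla^jU|_{\hat g}\leq C_jU .
\end{equation}
Along a blow-up with limit $\G$, the \emph{rescalings} $r_i^\nu\Phi_i^*u$ solve \eqref{eq:y} for $L_{g_i}+r_i^2c$. If $u$ is admissible, a subsequence therefore converges in $C^2_{\rm loc}(\G)$ to an admissible solution for $L_{g_\G}$.

\subsection{An integral estimate}
The next lemma is a conformally invariant form of the test function method of Brezis \cite{br}.

\begin{lemma}\label{lem:int}
Let $Q=-\Delta+V\geq0$ on an $n$-manifold. Let $f,\eta\geq0$ be locally Lipschitz, with $\eta f$ compactly supported. Suppose that on $\{f>0\}$ the function $f$ is $C^2$ and $Qf+\delta f^p\leq E$, where $E\geq0$ is continuous. Then
$$\int\eta^nf^{p+1}\leq C(n,\delta)\Big(\int|\nabla\eta|^n+\int\eta^nEf\Big).$$
\end{lemma}

\begin{proof}
Put $\zeta=\eta^{n/2}$. Multiply the inequality by $\zeta^2(f-s)_+$, integrate by parts, and let $s\searrow0$. This gives
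$$\int\big(|\nabla(\zeta f)|^2+V\zeta^2f^2\big)+\delta\int\eta^nf^{p+1}\leq\frac{n^2}4\int\eta^{n-2}f^2|\nabla\eta|^2+\int\eta^nEf .$$
The first integral is nonnegative. Since $(\eta^{n-2}f^2)^{n/(n-2)}=\eta^nf^{p+1}$, Young's inequality finishes the proof.
\end{proof}

In the chart at each point of $\Sigma_0$, let $\eta_s$ be $0$ for $x\leq s^2$, $1$ for $x\geq s$, and affine in $\log x$ in between. Extend it by $1$ to the rest of $\ov X$. The links have finite volume, so
\begin{equation}\label{eq:cut}
\int_X|\nabla\eta_s|^n\leq C|\log s|^{1-n}\to0\quad\text{as }s\to0 .
\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:complete}}

\subsection{Barrier functions and uniqueness}
A \emph{barrier} for an operator $P'=-\Delta+V$ on an open set is a smooth function $\psi>0$ there with
$$\rho|\nabla\psi|+\rho^2|\nabla^2\psi|\leq C\psi,\qquad P'\psi\geq\delta\rho^{-2}\psi .$$
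Theorem \ref{thm:main}(a) is the case $c=0$ of part (i) below, since $L_g\geq0$ means $Y(g)\geq0$. The constant $c$ and part (ii) are needed for the induction.

\begin{prop}\label{prop:ind}
Suppose that no $\G\in\cT(X)$ with $d\geq1$ has $\mu(\G)\in[-d^2/4,0]$. Let $P=L_g+c$ with $c\in\R$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:y} has exactly one admissible solution $u$.
\item[(ii)] Suppose that $\Sigma_0=\emptyset$, and that either $u>0$ or $P\geq\lambda$ for a constant $\lambda>0$. Then $P+pu^{p-1}$ has a barrier $\psi\asymp\rho^{-\nu}$ on all of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on the depth. In depth $0$ we have already seen (i), and a first eigenfunction proves (ii). In positive depth put $u=u_-$ and $P'=P+pu^{p-1}$.

\emph{Step 1: the model cones.} Let $\G\in\cT(X)$ have $d\geq1$ and link $Z$. The inductive hypothesis applies to $Z^\sharp$ with $c=-ad(d+1)$. The operator there is $-\Delta_{\mathbb T}+A$, whose Rayleigh quotient has infimum $\mu$. The functions $\varphi_\pm$ of \eqref{eq:red} are solutions on $Z^\sharp$.

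If $\mu>0$, the only admissible solution on $Z^\sharp$ is $0$, so $\varphi_\pm=0$. If $\mu<-d^2/4$, both $\varphi_\pm$ are positive by \eqref{eq:pos}, so they coincide. In either case $\G$ has a unique admissible solution $u_\G=x^{-\nu}\varphi_+$, and (ii) applies on $Z^\sharp$. Averaging the resulting barrier over the torus gives a barrier $\psi_Z\asymp\rho_Z^{-\nu}$ for $A+p\varphi_+^{p-1}$. By \eqref{eq:ind},
$$\psi_\G=x^{-\nu}\psi_Z\asymp\rho_\G^{-\nu}$$
is a barrier for $L_{g_\G}+pu_\G^{p-1}$ on $\G$.

\emph{Step 2: local barriers.} Let $b\in\Sigma\setminus\Sigma_0$. We claim that $\rho^\nu(u-u_{\G_b})\to0$ at $b$. Suppose that this quantity stays away from zero along $q_i\to b$, and take the blow-up of Lemma \ref{lem:blow}. It is a blow-up for $g_{\G_b}$ as well as for $g$, and its limit $\G$ has $d\geq1$. Along a subsequence, the rescalings of $u$ and of $u_{\G_b}$ converge to admissible solutions on $\G$ which differ at $\lim\Phi_i^{-1}(q_i)$. This contradicts Step 1.

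Both $\rho^\nu u$ and $\rho^\nu u_{\G_b}$ are bounded, and $\nu(p-1)=2$. Hence $\rho^2(u^{p-1}-u_{\G_b}^{p-1})\to0$ at $b$. Also $c\rho^2\to0$. By \eqref{eq:pert}, $\psi_{\G_b}$ is a barrier for $P'$ near $b$.

\emph{Step 3: patching.} Let $K\subset\Sigma\setminus\Sigma_0$ be compact. Choose finitely many local barriers $\psi_k$ from Step 2 and cutoff functions $\chi_k\geq0$ supported in their domains, with $\sum\chi_k\geq1$ near $K$. We take each $\chi_k$ to be a smooth function of the coordinates $(y,x)$ of its chart, so that $|\nabla\chi_k|+\rho|\nabla^2\chi_k|\leq C$. Then $\psi_K=\sum\chi_k\psi_k$ satisfies
$$P'\psi_K\geq\delta\rho^{-2}\psi_K-C\rho^{-1-\nu}.$$
Near $K$ we have $\psi_K\asymp\rho^{-\nu}$ and $\rho$ is small, so $\psi_K$ is a barrier there. Fix a small $\tau>0$ and let $\Psi=\rho^{-\tau}\psi_K\geq0$. Near $K$ we have $P'\Psi\geq(\delta-C\tau)\rho^{-2}\Psi$. Together with \eqref{eq:ko}, this gives
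\begin{equation}\label{eq:Psi}
P'\Psi\geq0\ \text{ near }K,\qquad u_+/\Psi\to0\ \text{ at }K.
\end{equation}

\emph{Step 4: proof of} (i). Let $w=u_+-u$. Then $P'w=-N(w)$, where
$$N(v)=(u+v)^p-u^p-pu^{p-1}v$$
is increasing in $v\geq0$. Fix $\eta=\eta_s$ as in \eqref{eq:cut}, and take $K=\Sigma\cap\operatorname{supp}\eta$ in Step 3, with $\Psi=0$ if $K$ is empty. Put
$$f=(w-\eps\Psi)_+\leq w,\qquad E=\max(-P'\Psi,0).$$
By \eqref{eq:Psi}, $\eta f$ and $\eta E$ have compact support in $X$. The operator $Q=P+u^{p-1}$ is nonnegative, and on $\{f>0\}$,
$$Qf\leq-N(f)-(p-1)u^{p-1}f+\eps E=-\big[(u+f)^p-u^{p-1}(u+f)\big]+\eps E .$$
The bracket is at least $\delta f^p$ with $\delta=\delta(p)$. This follows by homogeneity, since $v^{-p}\big((1+v)^p-(1+v)\big)$ has a positive infimum over $v>0$. Lemma \ref{lem:int} gives
$$\int\eta^n(w-\eps\Psi)_+^{p+1}\leq C\int|\nabla\eta|^n+C\eps\int\eta^nEw,\qquad C=C(n).$$
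Let $\eps\to0$, and then $s\to0$. By \eqref{eq:cut}, $w=0$.

\emph{Step 5: proof of} (ii). Here $P'\geq W$ for a positive continuous function $W$, namely $(p-1)u^{p-1}$ or $\lambda$. Step 3 with $K=\Sigma$ gives $\psi_\Sigma\geq0$, which outside a compact set $K_0\subset X$ is a barrier comparable to $\rho^{-\nu}$. Choose a nonzero $k\in C_c^\infty(X)$ with $k\geq0$ and $k+P'\psi_\Sigma>0$ on $K_0$.

Solve $P'\theta_j=k$ on $\Omega_j$ with zero boundary values. Then $\theta_j\geq0$ and $\int W\theta_j^2\leq\int k\theta_j$, so $\int W\theta_j^2\leq\int k^2/W$. The $\theta_j$ are therefore locally uniformly bounded. Outside a fixed compact neighborhood of $K_0\cup\operatorname{supp}k$, the maximum principle gives $\theta_j\leq C\psi_\Sigma$, with $C$ independent of $j$. A subsequence converges to $\theta>0$ with $P'\theta=k$ and $\theta\leq C\rho^{-\nu}$. By \eqref{eq:ko} and Schauder estimates, $\rho^j|\nabla^j\theta|\leq C\rho^{-\nu}$ for $j\leq2$. Hence $\psi_\Sigma+\theta$ is the required barrier.
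\end{proof}

\subsection{A subsolution}
\begin{lemma}\label{lem:sub}
Let $\G$ be a model cone with $d\geq1$ and $\mu(\G)<0$. There are $\eps>0$ and a function $f\geq0$, vanishing outside $\G_1$ and with $\int f^{p+1}=\infty$, which is a subsolution for $L_{g'}$ whenever $g'$ is $\eps$-close to $g_\G$ on $\G_2$.
\end{lemma}

\begin{proof}
Choose a smooth domain $\Omega\Subset Z$ on which the first Dirichlet eigenvalue of $A$ is negative, taking $\Omega=Z$ if $Z$ is smooth. Let $\phi_1>0$ be the eigenfunction. Choose $s\geq0$ so that the corresponding eigenvalue $\mu'$ of $A'=A+s=-\Delta_h+V$ lies in $(-d^2/4,0)$. We have
$$A'\phi_1^{1+\theta}=\big((1+\theta)\mu'-\theta V\big)\phi_1^{1+\theta}-\theta(1+\theta)\phi_1^{\theta-1}|\nabla\phi_1|^2 .$$
By the Hopf lemma, for small $\theta\in(0,1)$ this is bounded above on $\Omega$ by a negative constant. Subtract a small positive constant from $\phi_1^{1+\theta}$. This gives a function $\phi_2$ such that $\Omega'=\{\phi_2>0\}\Subset\Omega$ is nonempty and $A'\phi_2\leq-3\delta$ on $\Omega'$.

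We now work on the part of $\G_2$ where $z\in\ov{\Omega'}$. There $\phi_1\asymp1$ and $\rho_\G\asymp x$. The operator $\mathcal L=L_{x^{-2}g'}+s$ is an $O(\eps)$ perturbation of $-\Delta_{\mathbb H}+A'$. Since $\mu'+d^2/4>0$, for small $\eps$ we have
$$\mathcal L\phi_2\leq-2\delta,\qquad\mathcal L(x^{d/2}\phi_1)\geq C^{-1}x^{d/2}.$$
Let $\chi(y,x)\in[0,1]$ be a smooth cutoff, supported in $x^2+|y|^2<1$ and equal to $1$ near the origin. Its gradient and Laplacian for $x^{-2}g'$ are $O(x)$. By Young's inequality,
$$\mathcal L(\chi^n\phi_2)\leq-2\delta\chi^n+C(x\chi^{n-1}+x^2\chi^{n-2})\leq-\delta\chi^n+Cx^n .$$
Since $n>d/2$, for large $B$ the function $F=\chi^n\phi_2-Bx^{d/2}\phi_1$ satisfies $\mathcal LF\leq-\delta\chi^n$. Where $F>0$ we have $F\leq C\chi^n$, so there
$$L_{x^{-2}g'}(\sigma F)+(\sigma F)^p\leq(-\sigma\delta+C\sigma^p)\chi^n\leq0$$
for small $\sigma>0$. Moreover, $F<0$ where $z\in\pa\Omega'$ or $\chi=0$. Thus $f=\sigma x^{-\nu}F_+$, extended by zero, is a subsolution. For $(y,x)$ near the origin and $z$ in a small open subset of $\Omega'$, we have $f^{p+1}dV\asymp x^{-d-1}\,dx\,dy\,dV_h$. The integral therefore diverges.
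\end{proof}

\subsection{Construction of many solutions}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Among the cones in $\cT(X)$ with $-d^2/4<\mu<0$, choose $\G$ with link $Z$ of least depth. Then $Z^\sharp$ satisfies the hypothesis of Proposition \ref{prop:ind}. Apply part (ii) with $c=d^2/4-ad(d+1)$, for which $P\geq\mu+d^2/4>0$ and $u=0$. After averaging over the torus, we obtain a barrier $\psi_Z$ for $A+d^2/4$. By \eqref{eq:ind}, $\psi=x^{d/2-\nu}\psi_Z$ is a barrier for $L_{g_\G}$.

Take a blow-up with limit $\G$ and fix a large $i$. After multiplying $g$ by a constant, we may regard $(\G_2,g_i)$ as a subset of $(X,g)$. By \eqref{eq:pert}, $L_g\psi>0$ on $\G_2$, so $L_g\geq0$ on $\G_2$.

Let $\eta(y,x)$ be a cutoff equal to $1$ on $\G_1$ and supported in $\G_{3/2}$. If $u_-\neq0$, apply Lemma \ref{lem:int} on $\G_2$ to the functions $u_j$ of Lemma \ref{lem:ext}, extended by zero. Letting $j\to\infty$, we find
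$$\int_{\G_1}u_-^{p+1}\leq C\int|\nabla\eta|^n<\infty .$$
This is trivially true if $u_-=0$. On the other hand, the function $f$ of Lemma \ref{lem:sub} extends by zero to a subsolution on $X$. So $u_+\geq f$ and $\int_{\G_1}u_+^{p+1}=\infty$. Hence $u_-\neq u_+$, and Lemma \ref{lem:ext} applies.
\end{proof}

\begin{remark}\label{rem:more}
The same conclusion holds without excluding the endpoint values in two cases. The first is that some $\G\in\cT(X)$ with $-d^2/4<\mu<0$ has smooth link; the proof is unchanged. The second is that $Y(g)>-\infty$ and some $\G\in\cT(X)$ has $d\geq1$ and $\mu<0$. Then $\|u_j\|_{p+1}^{p+1}\leq|Y(g)|\,\|u_j\|_{p+1}^2$, so $u_-\in L^{p+1}$, while $u_+\notin L^{p+1}$ by Lemma \ref{lem:sub}.
\end{remark}

\subsection{The complete solution}
\begin{proof}[Proof of Theorem \ref{thm:complete}]
We seek a solution $u\asymp\rho^{-\nu}$. If there is one, its rescalings produce a positive solution on every $\G\in\cT(X)$. When the link is smooth, \eqref{eq:red} then forces $\mu(\G)<0$.

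Conversely, assume that $\mu<0$ whenever the link is smooth. By \eqref{eq:ko}, it suffices to exclude a sequence $q_i\to b\in\Sigma$ along which $\rho^\nu u_+\to0$. Given such a sequence, take the blow-up of Lemma \ref{lem:blow}, with limit $\G$ and link $Z$. The rescalings $v_i$ of $u_+$ subconverge to an admissible solution which vanishes at a point, and hence everywhere. In particular $\mu(\G)\geq-d^2/4$.

If $Z$ is smooth, then $\mu(\G)<0$ forces $d\geq1$. Lemma \ref{lem:sub} gives $v_i\geq f$ for large $i$, a contradiction. If $Z$ is singular, choose $\G'\in\cT(Z^\sharp)$ with link of least depth. That link is smooth, so Lemma \ref{lem:sub} applies to $\G'$ and provides an $\eps$. By the proof of Lemma \ref{lem:blow}, there is an embedding $\Phi'$ of $\ov{\G'}_2$ in $\ov\G$, with bounded image, under which a constant multiple of $g_\G$ is $\eps/2$-close to $g_{\G'}$. The same multiple of $g_i$ is $\eps$-close for large $i$. The $v_i$ are thus bounded below by a fixed nonzero subsolution, again a contradiction.

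Finally, let $u\asymp\rho^{-\nu}$ be a solution. By \eqref{eq:ko}, $u^{2/\nu}g$ is complete with bounded curvature. In this metric the bounded function $w=u_+/u\geq1$ satisfies $\Delta w=w^p-w$. The Omori--Yau principle \cite{yau} gives points along which $w\to\sup w$ and $\limsup\Delta w\leq0$. Hence $w=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:conic}}

Every tangent cone of a conic metric has $d=0$. The existence and uniqueness statement, and with it condition (2) of Proposition \ref{prop:obs}, therefore follow from Theorem \ref{thm:main}(a).

\subsection{Asymptotics}
Fix an end, and let $u$ be the positive solution. Put $U=x^\nu u$ and $\hat g=x^{-2}g=dt^2+h+O(e^{-\alpha t})$, so that $\tilde g=a^{-1}U^{2/\nu}\hat g$. Here and below, $O$-estimates on the cylinder include all derivatives. Let $f(t)=\int_ZU\phi\,dV_h$. By \eqref{eq:ko}, $f$ is bounded, $U\asymp f$, and
\begin{equation}\label{eq:cyl}
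(\pa_t^2-A)U=U^p+O(e^{-\alpha t}f).
\end{equation}
By \eqref{eq:pos} and \eqref{eq:red}, the only admissible solution on $\R\times Z$ is $0$ if $\mu\geq0$, and $\varphi$ if $\mu<0$. Limits of translates of $U$ are admissible, so $U$ tends to this solution as $t\to\infty$.

\subsubsection{The case $\mu<0$}
The difference $W=U-\varphi$ tends to zero and satisfies $(L_{\hat g}+V)W=O(e^{-\alpha t})$, where $V\to p\varphi^{p-1}$. Since $(A+p\varphi^{p-1})\varphi=(p-1)\varphi^p>0$, we have
$$(L_{\hat g}+V)(e^{-\eps t}\varphi)\geq\delta e^{-\eps t}$$
for large $t$ and all small $\eps\geq0$. The maximum principle gives $|W|\leq Ce^{-\eps t}$. Elliptic estimates give the same for the derivatives.

\subsubsection{The higher modes when $\mu\geq0$}
Let $W=U-f\phi$ and $\omega(t)=\|W(t,\cdot)\|_{L^2(Z)}$. Let $\mu_2>\mu$ be the second eigenvalue of $A$. Projecting \eqref{eq:cyl}, we obtain
\begin{equation}\label{eq:modes}
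f''-\mu f=\int_ZU^p\phi+O(e^{-\alpha t}f),\qquad
\omega''\geq\mu_2\omega-C(f^p+e^{-\alpha t}f),
\end{equation}
the latter wherever $\omega>0$. Suppose that a function $\sigma(t)>0$ satisfies, for large $t$,
\begin{equation}\label{eq:sigma}
|\sigma'|\leq C\sigma,\qquad\sigma''\leq(\mu_2-\delta)\sigma,\qquad f^p+e^{-\alpha t}f\leq C\sigma .
\end{equation}
For large $B$ and every $s>0$, the function $\omega-B\sigma-se^{\sqrt{\mu_2}\,t}$ is negative initially and near infinity, and has no positive local maximum. Hence $\omega\leq B\sigma$. Elliptic estimates then give $W=O(\sigma)$.

\subsubsection{The case $\mu>0$}
Since $f$ is bounded and $f''=(\mu+o(1))f$, it decays exponentially. By \eqref{eq:modes}, $f''=(\mu+O(e^{-\eps t}))f$ for some small $\eps>0$. This linear equation has solutions $e^{\pm\sqrt\mu\,t}(1+O(e^{-\eps t}))$, and $f$ must be a positive multiple $f_0$ of the decaying one. After decreasing $\eps$, the function $\sigma=e^{-(\sqrt\mu+\eps)t}$ satisfies \eqref{eq:sigma}. Therefore
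$$U=f_0\,e^{-\sqrt\mu\,t}\big(\phi+O(e^{-\eps t})\big),$$
as claimed. If $S(h)$ is a positive constant, then $\phi$ is constant and $\mu=aS(h)>0$. Taking a suitable multiple of $e^{-\beta t}$ as radial variable then puts $\tilde g$ in the form \eqref{eq:conic}, with link metric
$$\beta^2h=\frac{S(h)}{(n-1)(n-2)}\,h .$$

\subsubsection{The case $\mu=0$}
The function $k=f'/f$ is bounded and satisfies $k'=-k^2+o(1)$. Any limit of its translates is a bounded solution of $k'=-k^2$ on $\R$, and so vanishes. Thus $f'=o(f)$. Consequently $e^{-\alpha t}=o(f^{p-1})$ and $(f^p)''=o(f^p)$, so $\sigma=f^p$ satisfies \eqref{eq:sigma}. Hence $U=f\phi+O(f^p)$ and $f''=(\kappa+o(1))f^p$.

Now $f$ is eventually convex and tends to zero, so $f'<0$ and $f'\to0$. Multiplying by $f'$ and integrating from $t$ to infinity gives
$$(f')^2=\Big(\frac{2\kappa}{p+1}+o(1)\Big)f^{p+1}.$$
Since $(p+1)/2=1+1/\nu$, a second integration yields $t^2f^{2/\nu}\to\nu(\nu+1)/\kappa$. This is the claim, because $\nu(\nu+1)/a=n(n-1)$.

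\subsection{The obstructions}
It remains to prove condition (1) of Proposition \ref{prop:obs}. Suppose that $\tilde g$ is conic on the given end, with some radial variable $r$. The end is then incomplete, so the asymptotics force $\mu>0$. Both $r$ and $e^{-\beta t}$ are comparable to the $\tilde g$-distance to the tip. By \eqref{eq:conic}, with respect to $\tilde g$,
$$|dr|\to1,\qquad|\nabla^2(r^2/2)-\tilde g|\to0,\qquad|\nabla^jr|=O(r^{1-j}).$$
As $s\to\infty$, the functions $e^{\beta s}r(t+s,z)$ therefore subconverge smoothly to a function $R\asymp e^{-\beta t}$ on $\R\times Z$. For the metric $g_\infty=c_0e^{-2\beta t}\phi^{2/\nu}(dt^2+h)$, it satisfies $|dR|=1$ and $\nabla^2(R^2/2)=g_\infty$. It follows that $\operatorname{div}(R^{1-n}\nabla R)=0$. In other words, $T=-\beta^{-1}\log R$ solves
$$\operatorname{div}(|\nabla T|^{n-2}\nabla T)=0 .$$

This equation is conformally invariant, so it holds for $dt^2+h$, which we use from now on. The function $t$ solves it too, and $T-t$ and $|dT|$ are bounded. Subtract the two equations and test with $\eta^2(T-t)$, where $\eta\in C_c^\infty(\R)$. Using
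$$\langle|\xi|^{n-2}\xi-|\zeta|^{n-2}\zeta,\ \xi-\zeta\rangle\geq\tfrac12|\zeta|^{n-2}|\xi-\zeta|^2,$$
we find $\int\eta^2|d(T-t)|^2\leq C\int|d\eta|^2$. The right side tends to zero for a suitable sequence $\eta\nearrow1$, so $T-t$ is constant. The identity $|dR|_{g_\infty}=1$ now says that $\phi$ is constant. Hence $aS(h)=\mu>0$. This completes the proofs of Proposition \ref{prop:obs} and Theorem \ref{thm:conic}. \qed

\section{Examples and further directions}

\subsection{Positive examples}
The scalar curvature of a conic metric is $O(x^{-2})$, hence integrable. Testing with the functions $\eta_s$ shows that $Y(g)<0$ whenever $\int_XS(g)<0$. So Theorem \ref{thm:conic} contains the main theorem of \cite{jr}, with ``conic'' understood as in \eqref{eq:conic}. It needs neither the pointwise sign of $S(g)$, nor the trace condition, nor the particular value $(n-1)(n-2)$.

Two examples explain where our statements differ from the arXiv version of \cite{jr}. Let $g_0$ be a closed hyperbolic metric, and remove a point $o$.

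First let $g=e^{2v}g_0$, with $v$ smooth and $C^2$-small. In polar coordinates $g$ satisfies the hypotheses of \cite{jr}. By uniqueness, $\tilde g=n(n-1)e^{-2v}g$. This factor has a linear term when $dv(o)\neq0$, so the expansion $1+O(x^2)$ in \cite[\S4]{jr} cannot hold in general.

Next let $g$ be conformal to $g_0$, with $g=r^{-1}g_0$ near $o$, where $r$ is the $g_0$-distance to $o$. In terms of $x=2\sqrt r$,
$$g=dx^2+\tfrac14x^2\big(1+O(x^4)\big)g_{\bS^{n-1}}.$$
The link has scalar curvature $4(n-1)(n-2)$, and yet $\cM(g)$ contains the conic metric $n(n-1)g_0$. This is contrary to \cite[\S5.1]{jr}. The reason is that a factor $x^\gamma$ multiplies the link metric by $(\gamma+2)^2/4$, rather than by its reciprocal.

\subsection{Negative examples}
Both existence and uniqueness can fail along an edge. On $\bS^1\times(0,\pi)\times\bS^2$ consider
$$g_\ell=dy^2+dx^2+\ell^2\sin^2x\;g_{\bS^2},\qquad\ell>0 .$$
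Here $n=4$, $d=1$, and $\mu=(\ell^{-2}-1)/3$. For $\ell<1$ we have $\mu>0$ and $S(g_\ell)>0$, so $\cM(g_\ell)$ is empty. For $1<\ell<2$ it is uncountable. For $\ell>2$ it has exactly one element, which is complete. Thus uniqueness is lost and then regained as the cone opens.

When a tangent cone is scalar flat, \eqref{eq:mu} reduces to $A=-\Delta_h+\nu(\nu-d)$. If all tangent cones are scalar flat and have $d<(n-2)/2$, Theorem \ref{thm:main}(a) applies. When $Y(g)<0$, the minimizer of \cite{acm} is then, after scaling, the only solution of any kind. For the complement of a submanifold we have $\mu=\nu(\nu-d)$, and Theorem \ref{thm:complete} returns the threshold $d>(n-2)/2$ of \cite{ln,am}.

\subsection{The endpoint values}
We have not settled the values $\mu=0$ and $\mu=-d^2/4$ in general. More can be said for a \emph{smooth edge metric}. By this we mean a metric on the interior of a compact manifold with boundary which, near each boundary component, has the form $dx^2+\pi^*g_B+x^2h$. Here $\pi$ is a fibration of the component, with connected fibers, over a closed manifold $B$ of dimension $d\geq1$, called the edge. The tensor $h$ is smooth up to $x=0$ and positive on the fibers.

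\begin{prop}
Let $g$ be a smooth edge metric such that on each edge either $\mu\geq0$ everywhere or $\mu<-d^2/4$ everywhere. Then the conclusion of Theorem \ref{thm:main}(a) holds.
\end{prop}

\begin{proof}
Step 4 of the proof of Proposition \ref{prop:ind} needs only a function $\Psi\geq0$ satisfying \eqref{eq:Psi}. Near an edge with $\mu<-d^2/4$, Steps 1--3 provide it. At an edge with $\mu\geq0$ the tangent cones carry no positive solution, so $x^\nu u_+\to0$ by Lemma \ref{lem:blow}. Let $\phi>0$ be the normalized first eigenfunction of $A$ on each fiber, which depends smoothly on the fiber. Put $\Psi=x^{-\nu}(1+x^{1/2})\phi$ near the edge. By \eqref{eq:ind} and the smoothness of the coefficients,
$$x^{\nu+2}L_g\Psi=\mu\phi+\Big(\mu+\frac{2d-1}4\Big)x^{1/2}\phi+O(x),$$
which is positive for small $x$. Since $P'\Psi\geq L_g\Psi$, \eqref{eq:Psi} holds.
\end{proof}

Combining this with Remark \ref{rem:more}, a smooth edge metric with $Y(g)>-\infty$ has at most one solution if and only if $\mu\geq0$ everywhere. Since $\mu$ is continuous along each edge, the only smooth edge metrics left undecided have $Y(g)=-\infty$ and an edge on which $\max\mu=-d^2/4$. We expect the answer there to depend on the size of the set where the maximum is attained.

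\end{document}
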